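# Debiased estimation of conditional functionals from mean-square rates: sharp thresholds and minimax risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov, Newey and Syrgkanis proved that a locally linear debiased estimator is equivalent to its oracle version at a given point, assuming only mean-square rates for the first-step learners. We show that their rate condition gives equivalence uniformly in the point. A product condition weaker by essentially a factor $h^r$ gives it almost everywhere, where $h$ is the bandwidth and $r$ is the dimension of the conditioning variable. Between the two, we bound the Hausdorff dimension of the exceptional set and prove that no estimator improves the bound. For the conditional average treatment effect we also determine the minimax risk under mean-square guarantees, pointwise and in every $L_p$ with $1\le p<\infty$. A multiscale estimator attains it without knowing the first-step errors, while every linear smoother of the debiased outcomes is polynomially suboptimal in $L_2$ once those errors dominate.

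## 1. Setting and previous results

Let $W_1,\dots,W_n$ be i.i.d. copies of $W$. Let $Y,X$ be functions of $W$, and let $V\in\mathbb R^r$ be a function of $X$. The target is
$$\theta_0(V)=E[m(W,\gamma_0)\mid V],\qquad \gamma_0(X)=E[Y\mid X],$$
where $m$ is linear in $\gamma$. We use Assumptions 1 and 3 of Chernozhukov, Newey and Syrgkanis [1].

**(A)** For all square-integrable $\gamma$, $E[m(W,\gamma)\mid V]=E[\alpha_0(X)\gamma(X)\mid V]$ and $E[m(W,\gamma)^2]\le C\|\gamma\|_2^2$. The functions $\alpha_0$ and $\operatorname{Var}(Y\mid X)$ are bounded.

For $\eta=(\gamma,\alpha)$, the debiased outcome is
$$S(W;\eta)=m(W,\gamma)+\alpha(X)\{Y-\gamma(X)\}.$$
Split the data into a fixed number $L$ of folds $I_\ell$, and compute $\hat\eta_\ell$ outside $I_\ell$. Put $e_\gamma=\max_\ell\|\hat\gamma_\ell-\gamma_0\|_2$ and $e_\alpha=\max_\ell\|\hat\alpha_\ell-\alpha_0\|_2$.

Let $\hat\theta$ be the local polynomial regression of the cross-fitted outcomes $S(W_i;\hat\eta_\ell)$ on $V_i$, with degree $k$, kernel $K$ and bandwidth $h$. In [1], $k=1$. The oracle $\tilde\theta$ uses $S(W_i;\eta_0)$ instead. Write
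$$\Delta_n(v)=\sqrt{nh^r}\,|\hat\theta(v)-\tilde\theta(v)|.$$

The main theorem of [1] (Theorem 2) gives $\Delta_n(v)\to_p0$ at a given $v$ if
$$e_\gamma+e_\alpha=o_p(h^{r/2}),\qquad \sqrt n\,e_\gamma e_\alpha=o_p(h^{r/2}).\tag{1}$$
To my knowledge, this is the best previous equivalence result for these functionals that uses only global mean-square errors. Related results use other information or treat other targets.

- **Stronger norms.** Kennedy [2] uses localized errors. Fan, Hsu, Lieli and Zhang [3] obtain uniform inference for treatment effects from sup-norm and kernel-weighted errors. Foster and Syrgkanis [4] obtain $L_2$ bounds from $L_4$ errors.
- **Black-box minimax theory.** The structure-agnostic framework is due to Balakrishnan, Kennedy and Wasserman [5]. Jin and Syrgkanis [6] give sharp rates for general scalar functionals. The papers [7–9] refine the scalar theory using the complexity of the learner's function class.
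- **Smooth nuisances.** Minimax rates for conditional treatment effects with Hölder nuisance functions are studied in [10–12]. In that model the pointwise and $L_2$ rates agree [11]. Here they will differ.

## 2. New results

Constants $c,C$ may change from line to line. They never depend on $n$ or on the first-step error levels. Let $\phi(u)$ be the vector of monomials of degree at most $k$, and put $\psi=K\phi$.

**(D)** $V$ takes values in $[0,1]^r$ and has a density there between $f_->0$ and $f_+<\infty$.

**(K)** $K\ge0$, $K(0)>0$, and $\psi$ is locally Lipschitz with $|\psi(u)|+|\nabla\psi(u)|\le C(1+|u|)^{-r-1}$ a.e. Also $h\to0$ and $nh^r/\log n\to\infty$.

These conditions are somewhat stronger than those written in [1], which leaves invertibility of the local design matrix implicit. They allow the Epanechnikov, triangular and Gaussian kernels.

### 2.1 Oracle equivalence

We use (A) only through a decomposition
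$$S(W;\eta)-S(W;\eta_0)=U_\eta+B_\eta,\qquad E[U_\eta\mid V]=0.\tag{2}$$
Put $\zeta=\max_\ell\|U_{\hat\eta_\ell}\|_2$ and $\delta=\max_\ell\|B_{\hat\eta_\ell}\|_1$, with the fits held fixed inside the norms. Under (A), take
$$U_\eta=m(W,\gamma-\gamma_0)-\alpha_0(\gamma-\gamma_0)+(\alpha-\alpha_0)(Y-\gamma_0),\qquad B_\eta=-(\alpha-\alpha_0)(\gamma-\gamma_0).$$
Then $\zeta\le C(e_\gamma+e_\alpha)$ and $\delta\le e_\gamma e_\alpha$. Define
$$\mathsf T_n=h^{-r}\big(\zeta^2+\sqrt{nh^r}\,\delta\big).$$

For part (c) below, say that training sizes are *rounded* if every $\hat\eta_\ell$ is the output of one fixed algorithm applied to $N(n)\asymp n$ observations outside $I_\ell$, where
$$N(n)\in\mathcal N:=\{\lfloor e^{\sqrt j}\rfloor:j\ge1\}.$$
With equal folds, rounding down discards a vanishing fraction of the training data.

**Theorem 1.** Assume (2), (D) and (K).

(a) If $\mathsf T_n=o_p(1)$, in particular under (A) and (1), then $\sup_{v\in[0,1]^r}\Delta_n(v)\to_p0$.

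(b) If $\zeta=o_p(1)$ and $\sqrt{nh^r}\,\delta=o_p(1)$, then for every $t>0$ the Lebesgue measure of $\{v\in[0,1]^r:\Delta_n(v)>t\}$ tends to zero in probability.

(c) Suppose $h\asymp n^{-\kappa}$, training sizes are rounded, and $\mathsf T_n=O_p(h^{-d})$ with $0\le d<r$. Then $\Delta_n(v)\to_p0$ at every $v\in[0,1]^r$ outside a nonrandom set of Hausdorff dimension at most $d$.

Under (A), part (c) gives the conclusion of [1] at almost every point as soon as, for some $\epsilon>0$,
$$e_\gamma+e_\alpha+\sqrt{nh^r}\,e_\gamma e_\alpha=O_p(n^{-\epsilon}).$$

**Generalized residuals.** Theorem 1 also covers $S=m(W,\gamma)+\alpha\rho(W,\gamma)$ from Section 5 of [1], which includes conditional quantiles. As there, suppose that $m$ is mean-square continuous with conditional representer $-\alpha_0v_\rho$, and that
$$E[\rho(W,\gamma)\mid X]=v_\rho(\gamma-\gamma_0)+R,\qquad E|R|\le C\|\gamma-\gamma_0\|_2^2.$$
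Suppose also that $v_\rho$, $\hat\alpha_\ell$ and $E[\rho(W,\gamma_0)^2\mid X]$ are uniformly bounded. Then (2) holds with $B_\eta=E[(\alpha-\alpha_0)v_\rho(\gamma-\gamma_0)+\alpha R\mid V]$, and
$$\delta\le C(e_\gamma e_\alpha+e_\gamma^2),\qquad \zeta\le C\Big(e_\gamma+e_\alpha+\max_\ell\|\rho(W,\hat\gamma_\ell)-\rho(W,\gamma_0)\|_2\Big).$$

### 2.2 No estimator improves these exponents

Let $\|\cdot\|_{C^s}$, $s>0$, be the Hölder norm on $[0,1]^r$, with derivatives up to order $\lceil s\rceil-1$.

Our lower bounds concern the running example of [1], the conditional average treatment effect. Here $W=(Y,D,Z)$, $Y,D\in\{0,1\}$, $X=(D,Z)$, and $V$ is a function of $Z$. With $\pi(Z)=P(D=1\mid Z)$,
$$m(W,\gamma)=\gamma(1,Z)-\gamma(0,Z),\qquad \alpha_P=\frac D\pi-\frac{1-D}{1-\pi}.$$
Let $\mathcal M$ be the set of laws satisfying (D), $c_0\le\pi\le1-c_0$ and $\|\theta_P\|_{C^s}\le\Lambda$. All of them satisfy (A). Fix any $P^\circ\in\mathcal M$ with $\pi^\circ,\gamma^\circ\in[2c_0,1-2c_0]$ and $\|\theta^\circ\|_{C^s}\le\Lambda/2$.

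Put $h_n=n^{-1/(2s+r)}$, so that the oracle rate is $h_n^s=(nh_n^r)^{-1/2}$. Suppose $e_\gamma=O_p(h_n^x)$ and $e_\alpha=O_p(h_n^y)$, where $x,y>0$ and $|x-y|\le s$. Then $\mathsf T_n=O_p(h_n^{-d})$ with
$$d=s+r-x-y.$$

**Theorem 2.** Let $x,y,d$ be as above, and let $d'\in[0,r]$ satisfy $d'<d$. Let $F\subset[0,1]^r$ be a compact set whose $w$-neighbourhood $F^w$ has volume $O(w^{r-d'})$. Let $\sigma$ be a probability measure on $F$.

For any estimators $T_n(v)$ computed from the data and the first steps, there exist a single law $P\in\mathcal M$ and nonrandom first steps with $e_\gamma=O(h_n^x)$ and $e_\alpha=O(h_n^y)$ such that, along a subsequence,
$$h_n^{-s}|T_n(v)-\theta_P(v)|\to_p\infty\qquad\text{for }\sigma\text{-almost every }v.$$
The first steps can be chosen to depend on $n$ only through $N(n)$.

Three choices of $F$ give the three sharpness statements.

- Take $F=\{v_0\}$. If $d>0$, no estimator guarantees even the oracle rate at a prescribed point. So the product exponent in (1) is optimal there.
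- Take $F=[0,1]^r$. If $d>r$, every estimator can fail almost everywhere.
- If $0<d<r$, take a product of central Cantor sets of total dimension $d'$, with its natural measure. By the mass distribution principle, the failure set has dimension at least $d'$. Since $d'<d$ is arbitrary, the bound in Theorem 1(c) is optimal.

### 2.3 The minimax risk

Write $\|f\|_{(p)}$ for the norm of $L_p([0,1]^r)$ when $1\le p<\infty$. For $p=\infty$, let it denote the **pointwise** loss $|f(v_0)|$ at a prescribed $v_0$. The risk is
$$R_p(T,P)=\big(E_P\|T-\theta_P\|_{(p)}^2\big)^{1/2}.$$
In this subsection the first step $\eta$ is held fixed, as if trained on a separate sample. By the triangle inequality, the upper bound extends to averages over folds.

**Estimator.** Let $k=\lceil s\rceil-1$, and let $J$ be the largest integer with $2^J\le1/h_n$. For $0\le j\le J$, let $\hat\theta_j$ be the least-squares fit of $S(W_i;\eta)$ by a separate polynomial of degree $k$ on each dyadic cube of side $2^{-j}$. Use zero on any cube where the fit is not unique. Put
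$$\mathcal I_j(v)=[\hat\theta_j(v)-A2^{-js},\ \hat\theta_j(v)+A2^{-js}].$$
With $\Pi$ denoting projection onto an interval, define
$$t_J=\hat\theta_J(v),\qquad t_j=\Pi_{\mathcal I_j(v)}t_{j+1}\quad(j=J-1,\dots,0),\qquad \check\theta(v)=\Pi_{[-\Lambda,\Lambda]}t_0.$$
Here $A$ is a sufficiently large constant depending only on $r,s,\Lambda,f_\pm$.

**Theorem 3 (general functionals).** Assume (D), $\|\theta_0\|_{C^s}\le\Lambda$ and $|S(W;\eta)|\le M$. Let $b(v)=E[S(W;\eta)\mid V=v]-\theta_0(v)$. For $1\le q\le p\le\infty$ with $q<\infty$,
$$R_p(\check\theta,P)\le C\Big(n^{-s/(2s+r)}+\|b\|_q^{\frac{s+r/p}{s+r/q}}\Big).$$

For $\varepsilon_\gamma,\varepsilon_\alpha\in(0,1]$, let $\mathcal P$ be the set of $P\in\mathcal M$ for which the first step $\eta^\circ=(\gamma^\circ,\alpha^\circ)$ satisfies
$$\|\gamma^\circ-\gamma_P\|_{L_2(P)}\le\varepsilon_\gamma,\qquad\|\alpha^\circ-\alpha_P\|_{L_2(P)}\le\varepsilon_\alpha.$$
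Let $\varepsilon_-$ and $\varepsilon_+$ be the smaller and larger radius, and put
$$\Psi_p=\begin{cases}(\varepsilon_\gamma\varepsilon_\alpha)^{\frac{s+r/p}{s+r}},&\varepsilon_-\ge\varepsilon_+^{1+2s/r},\\[2pt] \varepsilon_-^{\frac{s+r/p}{s+r/2}},&\varepsilon_-<\varepsilon_+^{1+2s/r},\ p\ge2,\\[2pt] \varepsilon_-\,\varepsilon_+^{2/p-1},&\varepsilon_-<\varepsilon_+^{1+2s/r},\ p<2.\end{cases}$$

**Theorem 4.** Suppose $\varepsilon_\gamma\ge n^{-s/(2s+r)}$.

(a) For every $p\in[1,\infty]$,
$$\inf_T\sup_{P\in\mathcal P}R_p(T,P)\asymp n^{-s/(2s+r)}+\Psi_p.$$
The estimator $\check\theta$ attains this rate and does not use $p$, $\varepsilon_\gamma$ or $\varepsilon_\alpha$.

(b) Let $\varepsilon_\gamma=\varepsilon_\alpha=\varepsilon$. Every linear smoother $T(v)=\sum_i l_i(v;V_1,\dots,V_n)S(W_i;\eta^\circ)$ satisfies
$$\sup_{P\in\mathcal P}R_2(T,P)\ge c\,\varepsilon^{\max\{1,\,4s/(2s+r)\}}.$$
This is polynomially larger than $\Psi_2=\varepsilon^{(2s+r)/(s+r)}$.

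**The example of [1].** Let $r=1$ and $s=2$, and let both first steps converge at rate $n^{-a}$. Condition (1) requires $a>3/10$.

| Goal | Sufficient | Impossible for any estimator |
|---|---|---|
| Oracle equivalence, uniformly in $v$ | $a>3/10$ | $a<3/10$, even at one prescribed point |
| Oracle equivalence at almost every $v$ | $a>1/5$ | $a<1/5$ |
| Oracle rate in $L_2$ | $a\ge6/25$ | $a<6/25$ |

For $1/5<a<3/10$, the optimal bound on the dimension of the exceptional set is $3-10a$. Linear smoothers need $a\ge1/4$ in $L_2$. In the smoothness illustration of [1], the required nuisance smoothness drops from more than $\frac34\dim X$ to more than $\frac13\dim X$ at almost every point.

**Scope and credit.** The lower bounds are for the treatment effect and for worst-case first steps with the stated errors. Particular learners can do better.

Lemma 2 adapts the random-sign constructions of [5, 6, 10, 13]. The estimator $\check\theta$ is related to the interval method of Goldenshluger and Nemirovski [14] and to Liu and Gao's variant of Lepski's method for contaminated densities [15]. Similar exponents occur in contaminated density estimation [15, 16]. The $L_2$ upper exponent $(2s+r)/(2s+2r)$ is also what sup-norm interpolation arguments of the kind in [4, 17] lead to, and I do not claim that exponent alone as new.

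## 3. Two lemmas

For a cube $Q\subset[0,1]^r$ with centre $v_Q$, side $H_Q$ and volume $|Q|$, put
$$\phi_Q(v)=\phi\big((v-v_Q)/H_Q\big)1_Q(v),\qquad G_Q=\frac1{n|Q|}\sum_i\phi_Q(V_i)\phi_Q(V_i)'.$$
Call $Q$ *regular* if $G_Q\succeq c_*I$.

**Lemma 1.** Under (D), for a small enough $c_*=c_*(r,k,f_-)>0$, the cube $Q$ is regular with probability at least $1-Ce^{-cn|Q|}$.

*Proof.* We have $EG_Q\succeq f_-\int_{[-1/2,1/2]^r}\phi\phi'\succ0$. Each entry of $G_Q$ is an average of i.i.d. variables whose absolute value and variance are at most $C/|Q|$. Apply Bernstein's inequality to each entry. ∎

**Lemma 2.** Let $P$ be a law of $(Y,D,Z)$ satisfying (D), with $\pi,\gamma\in[c_0,1-c_0]$. Let $a,g:[0,1]^r\to[0,c_0/2]$ and $\lambda:[0,1]^r\to\{\pm1\}$ be measurable functions, evaluated at $V$. Define $P^\lambda$ by keeping the law of $Z$ and setting
$$\pi^\lambda=\pi+\lambda a\pi(1-\pi),\qquad \gamma^\lambda=\gamma-\lambda g+ag(D-\pi).$$
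Then
$$\theta_{P^\lambda}=\theta_P+ag,\qquad|\pi^\lambda-\pi|\le a,\qquad|\alpha_{P^\lambda}-\alpha_P|\le Ca,\qquad|\gamma^\lambda-\gamma|\le2g.$$
Moreover, for every $n$ and $\epsilon>0$ there is a finitely supported distribution of $\lambda$, depending only on $n,\epsilon,r,f_+$, such that
$$\mathrm{TV}\big(E_\lambda(P^\lambda)^n,\ P^n\big)\le\epsilon.$$

*Proof.* The first claims follow directly from the definitions. Put $u=a(D-\pi)$. Then $P^\lambda(D\mid Z)=P(D\mid Z)(1+\lambda u)$. For a fair sign $\lambda$,
$$E_\lambda(1+\lambda u)=1,\qquad E_\lambda\big[(1+\lambda u)(\gamma-\lambda g+gu)\big]=\gamma.$$
So the averaged conditional law of $(D,Y)$ given $Z$ is exactly its law under $P$.

Partition $[0,1]^r$ into $\nu$ equal cubes, and let $\lambda$ take independent fair signs on them. Condition on $Z_1,\dots,Z_n$. If the $V_i$ lie in distinct cubes, the signs $\lambda(V_i)$ are independent, so the mixture and $P^n$ have the same conditional law. The remaining event has probability at most $n^2f_+/\nu$. Take $\nu$ large. ∎

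We also use an elementary interpolation fact. If $w\le1$ and all derivatives of $f$ of each order $j\le\lceil s\rceil$ are bounded by $Cw^{-j}$, then $\|f\|_{C^s}\le Cw^{-s}$.

## 4. Proof of Theorem 1

The idea is that all smoothing windows share one global error budget, so only a few windows can use much of it.

**Step 1: the design.** Let $\hat\Gamma(v)=(nh^r)^{-1}\sum_i(K\phi\phi')((V_i-v)/h)$. Choose $c_1>0$ with $K\ge c$ on $\{|u|_\infty\le c_1\}$. Partition $[0,1]^r$ into equal cubes with side in $[c_1h/2,c_1h]$. By Lemma 1 and $nh^r/\log n\to\infty$, all these cubes are regular with probability tending to one.

On that event, let $v$ lie in the cube $Q$ and let $f=\beta'\phi((\cdot-v)/h)$. Equivalence of norms on polynomials gives
$$\beta'\hat\Gamma(v)\beta\ge\frac c{nh^r}\sum_{V_i\in Q}f(V_i)^2\ge c\sup_Qf^2\ge c|\beta|^2.$$
Hence, simultaneously for all $v$,
$$\Delta_n(v)\le C\sum_\ell|\Xi_\ell(v)|,\qquad \Xi_\ell(v)=\frac1{\sqrt{nh^r}}\sum_{i\in I_\ell}\psi\Big(\frac{V_i-v}h\Big)(U_{\hat\eta_\ell}+B_{\hat\eta_\ell})(W_i).\tag{3}$$

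**Step 2: one window.** Take any $N\asymp n$ and any partition of $[0,1]^r$ into cubes $Q$ of side $H\asymp h$. Put $w_Q(u)=(1+|u-v_Q|/H)^{-r-1}$, so that $\sum_Qw_Q\le C$. Define
$$\mathsf M(Q;\eta)=H^{-r}E[w_Q(V)U_\eta^2]+\sqrt N\,H^{-r/2}E[w_Q(V)|B_\eta|].$$
Then
$$\sum_Q\mathsf M(Q;\hat\eta_\ell)\le C\,\mathsf T_n.\tag{4}$$

By (K), for $v,v'\in Q$,
$$\Big|\psi\Big(\frac{u-v}h\Big)\Big|\le Cw_Q(u),\qquad\Big|\psi\Big(\frac{u-v}h\Big)-\psi\Big(\frac{u-v'}h\Big)\Big|\le Cw_Q(u)\frac{|v-v'|}h.$$

We use the following maximal inequality [18, Theorem 2.14.1]. Suppose a pointwise measurable class with envelope $\Phi$ can be covered by $(C/\epsilon)^r$ balls of radius $\epsilon\|\Phi\|_{L_2(\mu)}$, for every finitely supported probability $\mu$ and every $\epsilon\in(0,1)$. Then its empirical process satisfies $E\sup_f|\mathbb G_nf|^2\le C'E\Phi^2$.

Condition on $\hat\eta_\ell$. Each coordinate of $\{\psi((V-v)/h)U:v\in Q\}$ is such a class, with $\Phi=Cw_Q(V)|U|$, and its members have mean zero by (2). So the supremum over $Q$ of the $U$-part of $|\Xi_\ell|$ has second moment at most $Ch^{-r}E[w_QU^2]$. The supremum of the $B$-part has mean at most $C\sqrt n\,h^{-r/2}E[w_Q|B|]$. By Markov's inequality,
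$$P\Big(\sup_{v\in Q}|\Xi_\ell(v)|>t\ \Big|\ \hat\eta_\ell\Big)\le C_t\,\mathsf M(Q;\hat\eta_\ell).\tag{5}$$

**Step 3: parts (a) and (b).** Take $N=n$ and $H=1/\lceil1/h\rceil$. Let $\nu_\ell$ be the number of cubes with $\sup_Q|\Xi_\ell|>t$. By (4) and (5),
$$E[\nu_\ell\mid\hat\eta_\ell]\le C_t\mathsf T_n.$$
In case (a), the conditional Markov inequality gives $\nu_\ell=o_p(1)$. Since $\nu_\ell$ is an integer, it equals zero with probability tending to one. In case (b), it gives $h^r\nu_\ell=o_p(1)$. As $t>0$ is arbitrary, both claims follow from (3).

**Step 4: part (c).** For $N\in\mathcal N$, use the partition of side $H_N=1/\lceil N^\kappa\rceil$. Let $\hat\eta^{(N)}$ be the learner's output on $N$ observations, and let
$$\mathcal G_N=\Big\{\sum_Q\mathsf M(Q;\hat\eta^{(N)})\le H_N^{-d}\log N\Big\}.$$
By (4) and the hypothesis, $P(\mathcal G_{N(n)})\to1$.

Call $Q$ *bad* if $E[1_{\mathcal G_N}\mathsf M(Q;\hat\eta^{(N)})]>1/\log N$. This is a nonrandom property, and at most $H_N^{-d}\log^2N$ cubes are bad. Let $\mathcal E$ be the set of points lying in a bad cube for infinitely many $N\in\mathcal N$. For every $d_1>d$,
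$$\sum_{N\in\mathcal N}H_N^{d_1-d}\log^2N<\infty,$$
because $\sum_je^{-\epsilon\sqrt j}<\infty$ for every $\epsilon>0$. For any $N_0$, the bad cubes with $N\ge N_0$ cover $\mathcal E$. Hence $\mathcal E$ has zero $d_1$-dimensional Hausdorff measure, and its dimension is at most $d$.

If $v\notin\mathcal E$, its cube is not bad for large $N$. Since $\hat\eta_\ell$ has the law of $\hat\eta^{(N(n))}$, (5) gives
$$P(|\Xi_\ell(v)|>t)\le P(\mathcal G_{N(n)}^c)+C_t/\log N(n)\to0.$$
Now apply (3). ∎

## 5. Proof of Theorem 2

**Exponents.** The numbers $x_0=x-(r-d)/2$ and $y_0=y-(r-d)/2$ are nonnegative and sum to $s$. Choose $z\in(0,1)$ with
$$\beta:=z(r-d')/2-(r-d)/2>0.$$
Since $(x_0-\beta)_++(y_0-\beta)_+<s$, there are $x_1,y_1>0$ with
$$zs<x_1+y_1<s,\qquad x_1+z(r-d')/2\ge x,\qquad y_1+z(r-d')/2\ge y.\tag{6}$$

For sample sizes $n_j$ to be chosen, write
$$H_j=h_{n_j},\qquad w_j=H_j^z,\qquad \tau_j=H_j^{x_1+y_1},\qquad u_j=H_j^{x_1}+H_j^{y_1}+\tau_jw_j^{-s}.$$
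By (6), we can let $n_j$ increase so quickly that $\sum_ju_j$ is as small as we wish, the $N(n_j)$ are distinct, and
$$\sum_{i>j}u_i\le\min\{2^{-j}/n_j,\ H_j^x,\ H_j^y\},\qquad 2^{-j}\tau_j>2(j+1)H_j^s.\tag{7}$$

**A random law.** Mollifying the indicator of $F^{w_j/2}$ gives a function $0\le\chi_j\le1$ that equals one on $F$, vanishes outside $F^{w_j}$, and has $\|\chi_j\|_{C^s}\le Cw_j^{-s}$.

Start from $P_0=P^\circ$. At stage $j$, draw $\omega_j$ uniformly from $\{i2^{-j}:1\le i\le2^j\}$, and draw $\lambda_j$ as in Lemma 2 with $n=n_j$ and $\epsilon=2^{-j}$. All draws are independent. Let $P_j=P_{j-1}^{\lambda_j}$, using
$$a_j=H_j^{y_1}1_{F^{w_j}},\qquad g_j=\omega_jH_j^{x_1}\chi_j.$$

Stage $j$ changes $\pi$ and $\gamma$ by at most $Cu_j$ in sup norm, and $\theta$ by at most $Cu_j$ in $C^s$. So every stage is well defined, and the laws converge to some $P\in\mathcal M$. By (7),
$$\mathrm{TV}(P^{n_j},P_j^{n_j})\le C2^{-j},\qquad\|\theta_P-\theta_{P_j}\|_\infty\le1/n_j\le H_j^s.\tag{8}$$

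**First steps.** When $N(n)=N(n_j)$, supply the nuisance functions of $P_{j-1}$. For all other $n$, supply those of $P$. By (6) and (7),
$$\|\gamma_P-\gamma_{P_{j-1}}\|_{L_2(P)}\le CH_j^{x_1}w_j^{(r-d')/2}+C\sum_{i>j}u_i\le CH_j^x.$$
Likewise the error in $\alpha$ is at most $CH_j^y$. Since $N(n)=N(n_j)$ implies $n\asymp n_j$, the required rates hold for every realization of the draws.

**Failure of the estimator.** For $v\in F$, let
$$A_j(v,\omega_j)=\big\{|T_{n_j}(v)-\theta_{P_{j-1}}(v)-\omega_j\tau_j|\le(j+1)H_j^s\big\},\qquad q_j(v)=P_j^{n_j}\big(A_j(v,\omega_j)\big).$$
Condition on the first $j-1$ stages. This fixes the first steps given to $T_{n_j}$. By Lemma 2,
$$E_{\lambda_j}q_j(v)\le P_{j-1}^{n_j}\big(A_j(v,\omega_j)\big)+2^{-j}.$$
By (7), the events $A_j(v,\omega_j)$ are disjoint across the $2^j$ values of $\omega_j$. Averaging over $\omega_j$ gives $Eq_j(v)\le2^{1-j}$.

By Tonelli's theorem, some realization of the draws satisfies $\int\sum_jq_j\,d\sigma<\infty$. Fix it. Then $q_j(v)\to0$ for $\sigma$-almost every $v$. Since $\theta_{P_j}=\theta_{P_{j-1}}+\omega_j\tau_j$ on $F$, (8) gives, for such $v$,
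$$P^{n_j}\big(|T_{n_j}(v)-\theta_P(v)|\le jH_j^s\big)\le q_j(v)+C2^{-j}\to0.\qquad∎$$

## 6. Proof of Theorem 3

By Lemma 1, all dyadic cubes of level at most $J$ are regular, except on an event of probability at most $Cn\exp(-cn^{2s/(2s+r)})\le C/n$. The loss is at most $2\Lambda$, so this event contributes at most $Cn^{-1/2}$ to the risk. We work on its complement.

**One cube.** Let $Q$ have level $j$. Let $\tau_Q$ be the Taylor polynomial of $\theta_0$ of degree $k$ at $v_Q$, so that $|\theta_0-\tau_Q|\le CH_Q^s$ on $Q$. In the basis $\phi_Q$, the polynomial $\hat\theta_j-\tau_Q$ has coefficients $G_Q^{-1}\Sigma_Q$, where
$$\Sigma_Q=\frac1{n|Q|}\sum_i\phi_Q(V_i)\{S(W_i;\eta)-\tau_Q(V_i)\}.$$
Put $\bar b_Q=|Q|^{-1}\int_Q|b|$ and $\xi_Q=|\Sigma_Q-E\Sigma_Q|$. Since $|E\Sigma_Q|\le C(H_Q^s+\bar b_Q)$,
$$\sup_Q|\hat\theta_j-\theta_0|\le C_0(H_Q^s+\bar b_Q+\xi_Q),\tag{9}$$
where $C_0$ depends only on $r,s,\Lambda,f_\pm$. We take $A\ge2C_0$.

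Since $n|Q|\ge1$, Bernstein's inequality gives $(E\xi_Q^u)^{1/u}\le C_u(n|Q|)^{-1/2}$ for every finite $u\ge1$. Let $\xi_j$ be the function equal to $\xi_Q$ on each cube $Q$ of level $j$. Take $u=\max(p,2)$, or $u=2$ for the pointwise loss. Then
$$\Big(E\Big\|\sum_{j\le J}\xi_j\Big\|_{(p)}^2\Big)^{1/2}\le C\sum_{j\le J}\sqrt{2^{jr}/n}\le Ch_n^s.\tag{10}$$

**One point.** Call $Q$ *heavy* if $\bar b_Q>H_Q^s$. Let $j(v)$ be the smallest level $j\le J$ at which the cube containing $v$ is heavy, with $j(v)=J+1$ if there is none. For $j<j(v)$, (9) gives
$$\operatorname{dist}(\theta_0(v),\mathcal I_j(v))\le C_0\xi_j(v).$$

Suppose $j(v)\ge1$ and put $i=j(v)-1$. Since $t_i\in\mathcal I_i(v)$,
$$|t_i-\theta_0(v)|\le2A2^{-is}+C_0\xi_i(v).$$
For any closed interval $I$, the point $\Pi_It$ lies between $t$ and $\Pi_I\theta$. Hence
$$|\Pi_It-\theta|\le\max\{|t-\theta|,\operatorname{dist}(\theta,I)\}.$$
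Applying this to each remaining projection yields
$$|\check\theta(v)-\theta_0(v)|\le C2^{-j(v)s}+C\sum_{j\le J}\xi_j(v).\tag{11}$$
This also holds when $j(v)=0$, because the left side is at most $2\Lambda$.

**Summing over heavy cubes.** Let $\mathcal H$ be the family of maximal heavy cubes of level at most $J$. They are disjoint, and
$$2^{-j(v)s}\le2^{-Js}+G(v),\qquad G=\sum_{Q\in\mathcal H}H_Q^s1_Q.$$
By Jensen's inequality, a heavy cube satisfies $H_Q^{sq+r}\le\int_Q|b|^q$. Therefore $\sum_{\mathcal H}H_Q^{sq+r}\le\|b\|_q^q$. For $q\le p<\infty$,
$$\|G\|_p^p=\sum_{\mathcal H}H_Q^{sp+r}\le\Big(\sum_{\mathcal H}H_Q^{sq+r}\Big)^{\frac{sp+r}{sq+r}}\le\|b\|_q^{\,q\frac{sp+r}{sq+r}}.$$
Also $\sup G\le\|b\|_q^{qs/(sq+r)}$. In both cases,
$$\|G\|_{(p)}\le\|b\|_q^{(s+r/p)/(s+r/q)}.$$
Combining this with (10) and (11) proves the theorem. ∎

## 7. Proof of Theorem 4

Fix a smooth $0\le\varphi\le1$, supported in $(-1,1)^r$ and equal to one on $[-\frac12,\frac12]^r$. When $1/(2w)$ is an integer, partition $[0,1]^r$ into cubes of side $2w$ with centres $v_i$, and put $\varphi_i=\varphi((\cdot-v_i)/w)$. Below, $c_1>0$ is a sufficiently small constant. All constructed laws keep the $P^\circ$-law of $Z$.

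### Upper bound in (a)

The outcome $S(W;\eta^\circ)$ is bounded, and
$$b=-E[(\alpha^\circ-\alpha_P)(\gamma^\circ-\gamma_P)\mid V].$$
Both factors are bounded. For $1\le q\le2$, define $u\in[2,\infty]$ by $1/q=1/2+1/u$. A bounded $f$ satisfies $\|f\|_u\le C\|f\|_2^{2/u}$. So (D), Jensen's inequality and Hölder's inequality give
$$\|b\|_q\le C\varepsilon_-\varepsilon_+^{2/q-1}.$$
Apply Theorem 3 with $q=1$, $q=2$ and $q=p$ in the three cases defining $\Psi_p$.

### Lower bound in (a): the oracle term

Take $w=1/(2\lceil1/h_n\rceil)$. For signs $\omega_i$, set
$$\pi=\pi^\circ,\qquad\gamma=\gamma^\circ+Df_\omega(V),\qquad f_\omega=t_1\sum_i\omega_i\varphi_i,\qquad t_1=c_1\min(w^s,\varepsilon_\gamma).\tag{12}$$
These laws lie in $\mathcal P$ and have target $\theta^\circ+f_\omega$. Here $t_1=c_1w^s$, because $\varepsilon_\gamma\ge h_n^s$.

Two laws differing in one sign have $n$-sample Kullback–Leibler divergence at most $Cc_1^2nw^{2s+r}\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Their targets differ by at least $cw^{s+r}$ in $L_1$ on the corresponding cube.

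Averaged over the signs, any estimator therefore has expected $L_1$ error at least $cw^{s+r}$ on each cube. Summing over cubes gives risk at least $cw^s$ in $L_1$, and hence in $L_p$ for $p<\infty$. This is Assouad's argument. For the pointwise loss, compare $f=0$ with $f=c_1w^s\varphi((\cdot-v_0)/w)$ in the same way.

### Lower bound in (a): the nuisance term

Fix $v_0\in[0,1]^r$, equal to the prescribed point if $p=\infty$. For $w\in(0,1]$, put $\chi=\varphi((\cdot-v_0)/w)$ and
$$A_\alpha=\min(1,\varepsilon_\alpha w^{-r/2}),\qquad A_\gamma=\min(1,\varepsilon_\gamma w^{-r/2}),\qquad t=\min(w^s,A_\alpha A_\gamma).$$
Apply Lemma 2 to $P^\circ$ with $\epsilon=1/2$ and
$$a=c_1A_\alpha1\{\chi>0\},\qquad g=c_1(t/A_\alpha)\chi.$$
Then $\|a\|_2\le Cc_1\varepsilon_\alpha$, $\|g\|_2\le Cc_1\varepsilon_\gamma$ and $\|ag\|_{C^s}\le Cc_1^2$. So every perturbed law lies in $\mathcal P$ and has target $\theta^\circ+c_1^2t\chi$.

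The mixture is within total variation $1/2$ of $(P^\circ)^n$. Hence, under $P^\circ$ or under some perturbed law, any estimator has loss at least $c_1^2t\|\chi\|_{(p)}/2$ with probability at least $1/4$. The minimax risk is thus at least $c\,t\,w^{r/p}$. It remains to choose $w$.

- If $\varepsilon_-\ge\varepsilon_+^{1+2s/r}$, take $w=(\varepsilon_-\varepsilon_+)^{1/(s+r)}$. Then $w^{r/2}\ge\varepsilon_+$, so $A_\alpha A_\gamma=\varepsilon_-\varepsilon_+w^{-r}=w^s$.
- Otherwise, if $p\ge2$, take $w=\varepsilon_-^{1/(s+r/2)}$. Then $\varepsilon_-\le w^{r/2}<\varepsilon_+$, so $A_\alpha A_\gamma=\varepsilon_-w^{-r/2}=w^s$.
- Otherwise, take $w=\varepsilon_+^{2/r}$. Then $A_\alpha A_\gamma=\varepsilon_-/\varepsilon_+<w^s$.

In each case $t\,w^{r/p}=\Psi_p$. This proves (a).

### Part (b)

Let $R$ be the maximal risk of the smoother, which we may assume finite. Put $\mathcal Lf=\sum_il_i(\cdot)f(V_i)$ and $\mu_P=E_P[S(W;\eta^\circ)\mid V]$. Jensen's inequality, conditional on $V_1,\dots,V_n$, gives
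$$E\|\mathcal L\mu_P-\theta_P\|_2^2\le R^2\qquad(P\in\mathcal P).\tag{13}$$
For $P^\circ$ we have $\mu_P=\theta_P=\theta^\circ$. Fix any $w$ with $1/(2w)$ an integer.

The laws (12), built with this $w$, lie in $\mathcal P$ and have $\mu_P=\theta_P=\theta^\circ+f_\omega$. Comparing with $P^\circ$ in (13) gives $E\|\mathcal Lf_\omega-f_\omega\|_2^2\le4R^2$. Averaging over the signs,
$$t_1^2\sum_iE\|\mathcal L\varphi_i-\varphi_i\|_2^2\le4R^2.\tag{14}$$

Next put $\tau=c_1\min(1,\varepsilon w^{-r/2})$. For each $i$, consider the law with
$$\pi=\pi^\circ+\tau1\{\varphi_i>0\}\pi^\circ(1-\pi^\circ),\qquad\gamma=\gamma^\circ+\tau\varphi_i.$$
It lies in $\mathcal P$ and has $\theta_P=\theta^\circ$. Since $E_P[\alpha^\circ\mid Z]=\tau1\{\varphi_i>0\}$, it has $\mu_P=\theta^\circ+\tau^2\varphi_i$. Comparing with $P^\circ$ again,
$$\tau^4E\|\mathcal L\varphi_i\|_2^2\le4R^2.\tag{15}$$

There are at most $w^{-r}$ bumps, and $\sum_i\|\varphi_i\|_2^2\ge2^{-r}$. So (14) and (15) give
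$$2^{-r}\le8R^2\big(t_1^{-2}+w^{-r}\tau^{-4}\big),$$
and hence
$$R\ge c\min\{w^s,\ \varepsilon,\ w^{r/2},\ \varepsilon^2w^{-r/2}\}.$$
If $s\ge r/2$, take $w\asymp\varepsilon^{4/(2s+r)}$ to get $R\ge c\,\varepsilon^{4s/(2s+r)}$. If $s<r/2$, take $w\asymp\varepsilon^{2/r}$ to get $R\ge c\,\varepsilon$. ∎

## References

1. V. Chernozhukov, W. K. Newey, V. Syrgkanis. Conditional influence functions. arXiv:2412.18080.
2. E. H. Kennedy. Towards optimal doubly robust estimation of heterogeneous causal effects. *Electron. J. Stat.* 17 (2023).
3. Q. Fan, Y.-C. Hsu, R. P. Lieli, Y. Zhang. Estimation of conditional average treatment effects with high-dimensional data. arXiv:1908.02399.
4. D. J. Foster, V. Syrgkanis. Orthogonal statistical learning. *Ann. Statist.* 51 (2023).
5. S. Balakrishnan, E. H. Kennedy, L. Wasserman. The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.
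6. J. Jin, V. Syrgkanis. Sharp structure-agnostic lower bounds for general linear functional estimation. arXiv:2512.17341.
7. Y. Gu, Q. Yin, T. Cai, J. Fan. Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.
8. Y. Gu. Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.
9. H. Hu, D. Simchi-Levi. Sharp structure-agnostic minimax risk for partial linear models. arXiv:2609.07997.
10. E. H. Kennedy, S. Balakrishnan, J. M. Robins, L. Wasserman. Minimax rates for heterogeneous causal effect estimation. *Ann. Statist.* 52 (2024).
11. S. Liu, M. Neykov. Global minimax rates for heterogeneous treatment effect estimation. arXiv:2610.37496.
12. Y. Hou, Z. Li. Minimax rates for pointwise CATE estimation: the role of design smoothness. arXiv:2610.18623.
13. J. Robins, E. Tchetgen Tchetgen, L. Li, A. van der Vaart. Semiparametric minimax rates. *Electron. J. Stat.* 3 (2009).
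14. A. Goldenshluger, A. Nemirovski. On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* 6 (1997).
15. H. Liu, C. Gao. Density estimation with contaminated data: minimax rates and theory of adaptation. arXiv:1712.07801.
16. A. Uppal, S. Singh, B. Póczos. Robust density estimation under Besov IPM losses. arXiv:2004.08597.
17. X. Nie, S. Wager. Quasi-oracle estimation of heterogeneous treatment effects. *Biometrika* 108 (2021).
18. A. W. van der Vaart, J. A. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.
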